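\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Level sets of the maximal function]{Functions of bounded variation,
level sets, and the absolute continuity of the one dimensional maximal
function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Aldaz and P\'erez L\'azaro: if $f$ has
bounded variation on an interval $I$, then its uncentered maximal function
$Mf$ is absolutely continuous and $\|DMf\|_{L^1(I)}\le |Df|(I)$. The point is
that almost every superlevel set of $Mf$ is unchanged when sufficiently short
intervals are omitted from the supremum, while omitting them produces a
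Lipschitz function. The same argument covers the local maximal function.
\end{abstract}

\maketitle

\section{Introduction.}

The regularity theory of the Hardy-Littlewood maximal operator goes back to
Juha Kinnunen \cite{Ki}, who proved its boundedness on $W^{1,p}(\mathbb R^d)$
for $p>1$. At the endpoint $p=1$, and on the real line, Hitoshi Tanaka
\cite{Ta} obtained $\|DMf\|_1\le 2\|Df\|_1$ for the uncentered operator $M$.
J. M. Aldaz and J. P\'erez L\'azaro \cite{AlPe} then found the best constant,
which is $1$, and discovered that $M$ has a smoothing effect: $Mf$ is
absolutely continuous as soon as $f$ has bounded variation. The centered
operator satisfies a variation bound too (cf. \cite{Ku}), but it does not
remove jumps.

\medskip

The proof in \cite{AlPe} has three stages. First $Mf$ is shown to be
continuous. Next its variation is estimated by determining its shape on each
component of $\{Mf>f\}$. Finally, and this is the longest stage, a Vitali
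covering and a case analysis of partitions show that $Mf$ sends null sets to
null sets, so that the Banach-Zarecki theorem applies. The inequality has been
reproved since. Jo\~ao Ramos \cite{Ra} extended the analysis of $\{Mf>f\}$ to
nontangential operators, and in \cite{LMP} the inequality on $\mathbb R$ is
recovered as a limit of sharp $L^p$ bounds, the absolute continuity being
quoted from \cite{AlPe}. For absolute continuity in higher dimensions, and for
further one dimensional results, we refer to the work of Panu Lahti \cite{La},
where null images again play a central part. The centered case is studied in
\cite{LaWe}.

\medskip

Here both conclusions are obtained from one observation. For $f\ge0$ and
almost every $t$, the set $\{f>t\}$ is essentially a finite union of intervals
$K_i$. An interval on which $f$ has average greater than $t$ must meet some
$K_i$, and its average stays above $t$ if we extend it into $K_i$. The first
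fact implies that $\{Mf>t\}$ has no more endpoints than $\{f>t\}$, which gives
the inequality. The second implies that $\{Mf>t\}$ is also a superlevel set of
the Lipschitz function obtained by averaging only over intervals of length at
least $\varepsilon$, once $\varepsilon$ is small. Absolute continuity then
follows by dominated convergence in $t$. We need no preliminary proof of
continuity, no study of the set $\{Mf=f\}$, no covering theorem, and no
Banach-Zarecki theorem. Unbounded intervals and the local operator require no
additional argument.

\medskip

Several ingredients are borrowed. Estimating the variation of a maximal
function through the coarea formula, with $\{Mf>t\}$ written as a union of
balls or cubes, is the method of Julian Weigt \cite{We1}, \cite{We2}. Our proof
of the inequality is an easy one dimensional instance of it. That long
intervals lead to Lipschitz bounds is well known, and is used in
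\cite[Lemma 3.8]{AlPe} and in \cite{La}. What we have not seen before is the
exact coincidence of superlevel sets in Lemma \ref{levels}(ii), and its use to
prove absolute continuity straight from the definition.

\medskip

In Section 2 we fix the notation and deduce the theorem from three lemmas,
which are proved in Section 3. Section 4 contains two examples.

\section{Definitions, main theorem and a corollary.}

Throughout, $I\subset\mathbb R$ is a nondegenerate interval. It may be
unbounded, and may or may not contain its endpoints. The letters $J,J'$ denote
compact nondegenerate subintervals of $I$, and $\lambda$ is Lebesgue measure.

\begin{definition}
A {\em system} $S$ is a finite family of intervals $[a_i,b_i]\subset I$ with
disjoint interiors. For $g:I\to\mathbb R$ we write
$$
|S|:=\sum_i(b_i-a_i),\qquad V(g,S):=\sum_i|g(b_i)-g(a_i)|.
$$
The {\em variation} of $g$ is $V(g):=\sup_S V(g,S)$. The function $g$ has
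{\em bounded variation} if $V(g)<\infty$, and it is {\em absolutely
continuous} if $V(g,S)\to0$ uniformly as $|S|\to0$.
\end{definition}

If $g\ge0$, then
$|g(b)-g(a)|=\int_0^\infty|\chi_{\{g>t\}}(b)-\chi_{\{g>t\}}(a)|\,dt$. Summing
over a system,
\begin{equation}\label{cake}
V(g,S)=\int_0^\infty V(\chi_{\{g>t\}},S)\,dt.
\end{equation}

A function $f$ of bounded variation is bounded, has one-sided limits, and is
continuous off a countable set. Its canonical representative $\overline f$,
in the sense of \cite{AlPe}, is at each point the larger of the one-sided
limits of $f$ (at an endpoint of $I$, the only one). Two textbook facts serve
to pass between variations and distributional derivatives: we have
$V(\overline f)=|Df|(I)<\infty$, and $V(g)=\|Dg\|_{L^1(I)}$ for absolutely
continuous $g$ (cf. \cite[Section 3.2]{AFP}).

\begin{definition}
For $0<R\le\infty$ and $x\in I$, let
$$
M_Rf(x):=\sup\left\{\frac1{\lambda(J)}\int_J|f| \;:\; x\in J,\
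\lambda(J)\le R\right\}.
$$
Thus $Mf:=M_\infty f$ is the uncentered maximal function, and $M_Rf$ with
$R<\infty$ is the local one. For $0<\varepsilon<\min\{R,\lambda(I)\}$, we
define $M_{\varepsilon,R}f$ by the same formula with
$\varepsilon\le\lambda(J)\le R$.
\end{definition}

Admitting noncompact intervals would not alter $M_Rf$, since they can be
exhausted by compact ones. The following is Theorem 2.5 of \cite{AlPe}.

\begin{theorem}\label{main}
Let $f:I\to\mathbb R$ have bounded variation, and let $0<R\le\infty$. Then
$M_Rf$ is absolutely continuous and $V(M_Rf)\le V(\overline f)$, that is,
$\|DM_Rf\|_{L^1(I)}\le|Df|(I)$.
\end{theorem}

\begin{proof}
Since $M_Rf=M_R|\overline f|$ and $V(|\overline f|)\le V(\overline f)$, it is
enough to take $f\ge0$ and show that $u:=M_Rf$ is absolutely continuous with
$V(u)\le V(f)$. Write $u_\varepsilon:=M_{\varepsilon,R}f$. By Lemmas
\ref{coarea} and \ref{levels}, there is a function $N\ge0$ with
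$\int_0^\infty N\le V(f)$ such that, for almost every $t>0$,
\begin{enumerate}
\item[(i)] $V(\chi_{\{u>t\}})\le N(t)$;
\item[(ii)] $\{u>t\}=\{u_\varepsilon>t\}$ for all sufficiently small
$\varepsilon$.
\end{enumerate}
From (\ref{cake}) and (i) we get $V(u,S)\le\int_0^\infty N\le V(f)$ for every
system $S$, so $V(u)\le V(f)$.

Next, let $B_\varepsilon$ be the set of $t>0$ for which
$\{u>t\}\ne\{u_\varepsilon>t\}$. It is a Borel set, being the part in
$(0,\infty)$ of the union of the half-open intervals
$[u_\varepsilon(x),u(x))$, $x\in I$. Apply (\ref{cake}) to $u$, using (i) on
$B_\varepsilon$ and replacing $\{u>t\}$ by $\{u_\varepsilon>t\}$ elsewhere.
Since $u_\varepsilon$ is Lipschitz (Lemma \ref{lip}), we obtain
\begin{equation}\label{modulus}
V(u,S)\le V(u_\varepsilon,S)+\int_{B_\varepsilon}N
\le\frac{\|f\|_\infty}{\varepsilon}\,|S|+\int_{B_\varepsilon}N.
\end{equation}
By (ii) and dominated convergence, the last integral tends to $0$ with
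$\varepsilon$. Choosing first $\varepsilon$ and then $|S|$ small, we see that
$u$ is absolutely continuous.
\end{proof}

The proof also bounds the mass of the derivative on small sets.

\begin{corollary}
Let $f\ge0$ have bounded variation, and let $N$ and $B_\varepsilon$ be as
above. For every measurable $A\subset I$,
$$
\int_A|DM_Rf|\le\frac{\|f\|_\infty}{\varepsilon}\,\lambda(A)
+\int_{B_\varepsilon}N.
$$
\end{corollary}

\begin{proof}
If $A$ is open in $I$, take the supremum in (\ref{modulus}) over the systems
contained in $A$. The general case follows by outer regularity.
\end{proof}

\section{Lemmas.}

In this section $f:I\to[0,\infty)$ has bounded variation, $u=M_Rf$, and
$u_\varepsilon=M_{\varepsilon,R}f$, where
$0<\varepsilon<\min\{R,\lambda(I)\}$. The first two lemmas are standard; we
prove them so that the argument is complete.

\begin{lemma}\label{lip}
For all $x,y\in I$,
$|u_\varepsilon(x)-u_\varepsilon(y)|\le\varepsilon^{-1}\|f\|_\infty|x-y|$.
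\end{lemma}

\begin{proof}
Let $x\in J$ with $\varepsilon\le\lambda(J)\le R$. Slide $J$ towards $y$,
stopping as soon as it contains $y$. The resulting interval $J'$ lies in $I$,
and $\lambda(J\setminus J')\le|x-y|$. Hence
$$
\frac1{\lambda(J)}\int_Jf\le\frac1{\lambda(J')}\int_{J'}f
+\frac{\|f\|_\infty|x-y|}{\varepsilon}
\le u_\varepsilon(y)+\frac{\|f\|_\infty|x-y|}{\varepsilon}.
$$
Take the supremum over $J$, and then interchange $x$ and $y$.
\end{proof}

The next lemma is one half of the coarea formula on the line (cf.
\cite[Theorem 3.40]{AFP}), which for continuous functions is Banach's
indicatrix theorem \cite{Ba}.

\begin{lemma}\label{coarea}
There is a measurable $N:(0,\infty)\to[0,\infty]$, with
$\int_0^\infty N\le V(f)$, having the following property. For almost every
$t>0$, the set $\{f>t\}$ agrees up to a null set with a finite (possibly
empty) union of nondegenerate intervals $K_1,\dots,K_m\subset I$ such that
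$\sum_iV(\chi_{K_i})\le N(t)$.
\end{lemma}

\begin{proof}
Choose finite sets $P_1\subset P_2\subset\cdots\subset I$ whose union $Q$ is
dense in $I$. Let $S_n$ be the system of intervals joining consecutive points
of $P_n$, and set $N(t):=\lim_nV(\chi_{\{f>t\}},S_n)$. This sequence is
nondecreasing, so by (\ref{cake}) and monotone convergence,
$\int_0^\infty N=\lim_nV(f,S_n)\le V(f)$.

Almost every $t$ satisfies both $N(t)<\infty$ and $\lambda(\{f=t\})=0$, the
latter failing for at most countably many $t$. Fix such a $t$ and write
$\chi:=\chi_{\{f>t\}}$. Along $Q$ the function $\chi$ changes value $N(t)$
times, so at most $N(t)$ points cut the interior of $I$ into open intervals on
each of which $\chi|_Q$ is constant. Now $\chi$ is continuous wherever $f$ is
continuous and different from $t$, hence almost everywhere. As $Q$ is dense,
on each of these intervals $\chi$ equals that constant almost everywhere. Take
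the union of the intervals where the constant is $1$, and let $K_1,\dots,K_m$
be the components of its closure in $I$. Then $V(\chi_{K_i})$ is the number of
endpoints of $K_i$ interior to $I$. All these endpoints are cut points, and no
two of the $K_i$ share one.
\end{proof}

The third lemma is the heart of the proof.

\begin{lemma}\label{levels}
Let $t$ and $K_1,\dots,K_m$ be as in Lemma \ref{coarea}. Then
\begin{enumerate}
\item[(i)] $V(\chi_{\{u>t\}})\le N(t)$;
\item[(ii)] $\{u>t\}=\{u_\varepsilon>t\}$, provided that
$\varepsilon<\lambda(K_i)$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $J$ {\em heavy} if $\lambda(J)\le R$ and $\int_J(f-t)>0$. By definition,
$\{u>t\}$ is the union of the heavy intervals, and $\{u_\varepsilon>t\}$ is
the union of those of length at least $\varepsilon$. Since $f\le t$ almost
everywhere off $\bigcup_iK_i$, every heavy interval meets some $K_i$.

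(i) Let $U_i$ be the union of the heavy intervals that meet $K_i$, so that
$\{u>t\}=\bigcup_iU_i$. Every $J\subset K_i$ with $\lambda(J)\le R$ is heavy.
Therefore $U_i$ contains $K_i$, and consequently $U_i$ is an interval. For a
nonempty interval $U\subset I$, the number $V(\chi_U)\in\{0,1,2\}$ counts the
sides of $U$ on which there are points of $I\setminus U$, so it cannot
increase when $U$ is enlarged. Thus
$$
V(\chi_{\{u>t\}})\le\sum_iV(\chi_{U_i})\le\sum_iV(\chi_{K_i})\le N(t).
$$

(ii) Let $J$ be heavy with $\lambda(J)<\varepsilon$, and let $K_i$ meet $J$.
Then $J\cup K_i$ is an interval of length greater than $\varepsilon$, so there
is a $J'$ with $J\subset J'\subset J\cup K_i$ and
$\lambda(J')=\varepsilon<R$. Since $f>t$ almost everywhere on
$J'\setminus J\subset K_i$, the interval $J'$ is heavy too. Hence every heavy
interval is contained in a heavy interval of length at least $\varepsilon$.
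\end{proof}

\section{Examples.}

Both functions below appear in \cite{AlPe}. We take $I=\mathbb R$ and
$R=\infty$.

\begin{example}
{\em The constant $1$ is attained, and the term $\|f\|_\infty|S|/\varepsilon$
in (\ref{modulus}) cannot be multiplied by a constant smaller than $1$.}

{\em Proof:} Let $f=\chi_{[0,1]}$. Then $Mf=1$ on $[0,1]$, $Mf(x)=1/x$ for
$x\ge1$, and $Mf$ is symmetric about $1/2$. So $V(Mf)=2=V(f)$. For
$\varepsilon<1$ the set $B_\varepsilon$ is null by Lemma \ref{levels}(ii), and
letting $\varepsilon\uparrow1$ in (\ref{modulus}) gives $V(Mf,S)\le|S|$. This
is best possible, since the right derivative of $Mf$ at $1$ is $-1$. \qed
\end{example}

The centered maximal function of $\chi_{[0,1]}$ jumps at $0$ and at $1$. Our
argument does not apply to it because an interval with large average then
contributes only its midpoint to the superlevel set.

\begin{example}
{\em The integral over $B_\varepsilon$ cannot be omitted from
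(\ref{modulus}), however small $\varepsilon$ is.}

{\em Proof:} Let $f(x)=1-\sqrt x$ on $[0,1]$ and $f=0$ elsewhere. Then
$Mf(x)=1-\frac23\sqrt x$ on $[0,1]$, so $Mf$ is not Lipschitz. \qed

In this case $\{f>t\}=[0,(1-t)^2)$ and $N(t)=2$ for $0<t<1$, while $N(t)=0$
for $t\ge1$. By Lemma \ref{levels}(ii), $B_\varepsilon$ is contained in
$[1-\sqrt\varepsilon,1]$ up to a null set. Thus (\ref{modulus}) yields
$V(Mf,S)\le|S|/\varepsilon+2\sqrt\varepsilon$, and the choice
$\varepsilon=|S|^{2/3}$ gives the explicit estimate $V(Mf,S)\le3|S|^{1/3}$.
\end{example}

\begin{thebibliography}{LaWe}

\bibitem[AlPe]{AlPe} Aldaz, J. M.; P\'erez L\'azaro, J. {\em Functions of
bounded variation, the derivative of the one dimensional maximal function, and
applications to inequalities.} Trans. Amer. Math. Soc. 359 (2007), 2443--2461.

\bibitem[AFP]{AFP} Ambrosio, L.; Fusco, N.; Pallara, D. {\em Functions of
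bounded variation and free discontinuity problems.} Oxford University Press,
2000.

\bibitem[Ba]{Ba} Banach, S. {\em Sur les lignes rectifiables et les surfaces
dont l'aire est finie.} Fund. Math. 7 (1925), 225--236.

\bibitem[Ki]{Ki} Kinnunen, J. {\em The Hardy-Littlewood maximal function of a
Sobolev function.} Israel J. Math. 100 (1997), 117--124.

\bibitem[Ku]{Ku} Kurka, O. {\em On the variation of the Hardy-Littlewood
maximal function.} Ann. Acad. Sci. Fenn. Math. 40 (2015), 109--133.

\bibitem[La]{La} Lahti, P. {\em On the regularity of the maximal function of a
BV function.} arXiv:2007.05752.

\bibitem[LaWe]{LaWe} Lahti, P.; Weigt, J. {\em The centered maximal operator
removes the non-concave Cantor part from the gradient.} arXiv:2510.01936.

\bibitem[LMP]{LMP} Liao, S.-Y.; Madrid, J.; Palsson, E. A. {\em Sharp
derivative inequalities for uncentered maximal functions.} arXiv:2610.39178.

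\bibitem[Ra]{Ra} Ramos, J. P. G. {\em Sharp total variation results for
maximal functions.} Ann. Acad. Sci. Fenn. Math. 44 (2019), 41--64.

\bibitem[Ta]{Ta} Tanaka, H. {\em A remark on the derivative of the
one-dimensional Hardy-Littlewood maximal function.} Bull. Austral. Math. Soc.
65 (2002), 253--258.

\bibitem[We1]{We1} Weigt, J. {\em Variation of the uncentered maximal
characteristic function.} Rev. Mat. Iberoam. 38 (2022), 823--849.

\bibitem[We2]{We2} Weigt, J. {\em The variation of the uncentered maximal
operator with respect to cubes.} arXiv:2109.10747.

\end{thebibliography}

\end{document}
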